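\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}{Construction}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\cmaj}{cmaj}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Nar}{Nar}
\DeclareMathOperator{\Dyck}{Dyck}
\DeclareMathOperator{\charge}{charge}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{A generalization of the major index to rational Dyck paths}
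\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, for any two coprime positive integers $a$ and $b$, a statistic on
the $(a,b)$-Dyck paths whose generating function is the rational $q$-Catalan
number, and which is the major index if $b=a+1$. This answers a question of
Stanton. On paths with a given number of peaks, the statistic produces the
rational $q$-Narayana numbers. It extends to arbitrary necklaces, where it splits
every $q$-multinomial coefficient into geometric progressions, one for each
rotation class of words.

The statistic is computed by a kind of Euclidean algorithm. Its main step is a
removal of remainders in which the modulus is the order of the symmetry group of
a necklace. The proof is elementary and does not use unimodality or the rational
shuffle theorem.
\end{abstract}

\maketitle

\section{Introduction}

The major index is one of the oldest statistics in enumerative combinatorics.
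By a result going back to MacMahon, its generating function on ordinary Dyck
paths is the $q$-Catalan number, see~\cite{FH}. Both sides of this identity have
``rational'' versions, which depend on two coprime integers $a$ and $b$ and
reduce to the classical ones for $b=a+1$. The identity itself does not survive:
it fails already for $(a,b)=(3,5)$.

It is nevertheless true that the rational $q$-Catalan number $\Cat(a,b)$ has
non-negative coefficients. Haiman~\cite{Hai} derived this from the existence of a
homogeneous system of parameters, while Andrews~\cite{And} and Reiner, Stanton and
White~\cite{RSW} used the unimodality of $q$-binomial coefficients. Very recently,
Yang and Zhong~\cite{YZ} realized a larger class of quotients as Hilbert series
of complete intersections, and as weight enumerators of sets of monomials. These
arguments do not produce a statistic on paths.

The one such statistic that we are aware of is
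$\operatorname{area}-\operatorname{dinv}+(a-1)(b-1)/2$, see~\cite{ALW}. That it
has the correct generating function follows from Mellit's rational shuffle
theorem~\cite{Mel}. It does not specialize to the major index. The problem of
finding a statistic which has generating function $\Cat(a,b)$, and which is the
major index for $b=a+1$, is recorded as unsolved by
Armstrong~\cite[Sec.~5]{Arm}, who learned it from Stanton around 2005.

In this article we solve this problem. We call our statistic the \emph{cyclic
major index}, because it depends only on the path up to rotation of its steps.

One step of the method resembles a step in the generalization of conjugation due to Albion,
Eisenk\"olbl, Fischer, Gangl, H\"ongesberg, Krattenthaler and Rubey~\cite{AEF}.
They take a partition apart by repeatedly removing its final remainder
modulo~$s$ together with $s$ cells from each row above it
\cite[Secs.~3.2 and~3.3]{AEF}. They also show that the word of remainders affects
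the generating function only through a shift given by a major index
\cite[Sec.~4]{AEF}. We apply a similar removal to the partition that records where
the peaks of a path sit, with two differences. Our modulus is the order of a symmetry
group, and it drops whenever the removed remainders break the symmetry. Moreover,
the removed remainders are read as a smaller instance of the original problem.

The article is organized as follows. Section~\ref{sec:2} contains the definitions
and the two main results, Theorem~\ref{main} on rational Dyck paths and
Theorem~\ref{multi} on necklaces over an arbitrary alphabet. In
Section~\ref{sec:3} we describe how the ordinary major index behaves under
removal of peaks, and we look at the two extreme cases of no symmetry and of full
symmetry. The general case is treated in Section~\ref{sec:4}. The removal of
remainders is Construction~\ref{con:rem}, the statistic is defined in
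Construction~\ref{con:cmaj}, and its generating function is found in
Theorem~\ref{gen}, from which Theorem~\ref{main} follows. Section~\ref{sec:5} is
devoted to Theorem~\ref{multi} and its corollary.

\section{Definitions and Results}\label{sec:2}

We write $\NN=\{0,1,2,\dots\}$, $[n]=1+q+\dots+q^{n-1}$ and $[n]!=[1]\cdots[n]$.
The $q$-binomial coefficient $\qb nk$ is $[n]!/([k]!\,[n-k]!)$ if $0\le k\le n$,
and zero otherwise.

A word $W=w_1\cdots w_n$ in the letters $N$ and $E$ has \emph{type} $(a,b)$ if it
contains $a$ letters $N$ and $b$ letters $E$. Its \emph{major index} $\maj(W)$ is
the sum of all $i<n$ with $w_i=E$ and $w_{i+1}=N$. Reading $N$ and $E$ as north
and east steps, we view $W$ as a lattice path from $(0,0)$ to $(b,a)$. The set
$\Dyck_{a,b}$ consists of those paths that stay weakly above the line segment
joining these two points. In particular, the elements of $\Dyck_{a,a+1}$ are the
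words $DE$ with $D$ an ordinary Dyck path of semilength $a$, and
$\maj(DE)=\maj(D)$.

A \emph{necklace} is the class of a non-empty word, over any alphabet, under
rotation. The \emph{symmetry order} $g(P)$ of a necklace $P$ of length $n$ is the
number of rotations, among the $n$ possible ones, that fix a word in $P$. It
divides the multiplicity of every letter. A \emph{peak} of a word or necklace in
$N$ and $E$ is a pair $NE$ of cyclically consecutive letters, and $\pk$ denotes
the number of peaks. For words ending in $E$ this is the usual notion.

If $a$ and $b$ are coprime, then every necklace of type $(a,b)$ has symmetry
order $1$, and by the cycle lemma~\cite{Biz} it contains exactly one element of
$\Dyck_{a,b}$. In this case we identify Dyck paths with necklaces.

For $a,b\ge0$ with $a+b\ge1$, and for $k\ge1$, let
\[
\Cat(a,b)=\frac1{[a+b]}\qb{a+b}{a},\qquad
\Nar(a,b,k)=\frac{q^{k(k-1)}}{[k]}\qb{a-1}{k-1}\qb{b-1}{k-1}.
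\]
We also set $\Nar(a,b,0)=1/[a+b]$ if $ab=0$, and $\Nar(a,b,0)=0$ otherwise. For
coprime $a$ and $b$ these are the \emph{rational $q$-Catalan} and
\emph{$q$-Narayana numbers}. In general they are rational functions of $q$.

The statistic $\cmaj$, with values in $\NN$, is defined in
Construction~\ref{con:cmaj} by a single recursion that applies to all necklaces
in $N$ and $E$. Our first main result lists its properties.

\begin{theorem}\label{main}
Let $a$ and $b$ be coprime positive integers.
\begin{enumerate}
\item We have $\sum_{P\in\Dyck_{a,b}}q^{\cmaj(P)}=\Cat(a,b)$. More precisely, the
paths with $k$ peaks contribute $\Nar(a,b,k)$.
\item If $b=a+1$, then $\cmaj(P)=\maj(P)$ for all $P\in\Dyck_{a,b}$.
\item The value $\cmaj(P)$ can be computed in time polynomial in $a+b$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:35}
We have $\Cat(3,5)=1+q^2+q^3+q^4+q^5+q^6+q^8$. The seven paths in $\Dyck_{3,5}$
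are the following.
\[
\begin{array}{c|ccc}
P&\pk&\maj&\cmaj\\ \hline
NNNEEEEE&1&0&0\\
NENNEEEE&2&2&2\\
NNENEEEE&2&3&3\\
NNEENEEE&2&4&4\\
NNEEENEE&2&5&5\\
NENENEEE&3&6&6\\
NENEENEE&3&7&8
\end{array}
\]
Thus the major index is off for a single path, and $\cmaj$ corrects this value.
\end{example}

In Construction~\ref{con:multi} we extend $\cmaj$ to necklaces over any totally
ordered alphabet. The \emph{content} of such a necklace is the list of
multiplicities of its letters. Our second main result needs no coprimality.

\begin{theorem}\label{multi}
Let $\alpha_1,\dots,\alpha_r$ be positive integers with sum $n$. Then
\[
\frac{[n]!}{[\alpha_1]!\cdots[\alpha_r]!}
=\sum_P q^{\cmaj(P)}\bigl(1+q^{g(P)}+q^{2g(P)}+\dots+q^{n-g(P)}\bigr),
\]
where the sum is over all necklaces $P$ of content $(\alpha_1,\dots,\alpha_r)$.
Furthermore, $g(P)$ divides $\cmaj(P)$.
\end{theorem}

The summand of $P$ has exactly one monomial for each of the $n/g(P)$ words
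in~$P$.

For the following corollary, write a path $P\in\Dyck_{a,b}$ as
$N^{y_1}E\cdots N^{y_b}E$. Let $y(P)$ be the necklace of $y_1\cdots y_b$ over the
alphabet $\NN$, and let $\mu(P)$ be the partition obtained by sorting the $y_i$.
As usual, $n(\mu)=\sum_i(i-1)\mu_i$, and $s_\lambda$ is the Schur function.

\begin{corollary}\label{cor}
\textup{(1)} In the setting of Theorem~\ref{multi}, let
$e=\gcd(\alpha_1,\dots,\alpha_r)$. Then
\[
\frac{[e]}{[n]}\cdot\frac{[n]!}{[\alpha_1]!\cdots[\alpha_r]!}
=\sum_P q^{\cmaj(P)}\bigl(1+q^{g(P)}+\dots+q^{e-g(P)}\bigr).
\]
\textup{(2)} Let $a$ and $b$ be coprime positive integers and $\lambda$ a
partition of $a$. Then
\[
\frac{s_\lambda(1,q,\dots,q^{b-1})}{[b]}
=\sum_{P\in\Dyck_{a,b}}\ \sum_T q^{\charge(T)+n(\mu(P))+\cmaj(y(P))},
\]
where $T$ ranges over the semistandard tableaux of shape $\lambda$ and weight
$\mu(P)$.
\end{corollary}

\begin{remark}
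The non-negativity of the coefficients in Corollary~\ref{cor} is not new. For
part~(1) with $r=2$ see \cite{And,GK}. The case $e=1$ contains, up to powers of
$q$, the rational $q$-Kreweras numbers of type $A$, see~\cite{RS}. For part~(2)
see \cite{Hai,GLWX}. What we add is a statistic that explains it.

Theorem~\ref{multi} is an exact form of the cyclic sieving phenomenon for words,
due to Reiner, Stanton and White~\cite{RSW}. Indeed, let $\zeta$ be a primitive
$n$-th root of unity. Since $g(P)$ divides $\cmaj(P)$, the summand of $P$ at
$q=\zeta^i$ equals $n/g(P)$ if rotation by $i$ fixes the words in $P$, and zero
otherwise. Ahlbach and Swanson~\cite{AS} proved refinements of this phenomenon
combinatorially. Their results are congruences modulo $q^n-1$, whereas
Theorem~\ref{multi} is an identity of polynomials.

The removal of peaks in Section~\ref{sec:3} is also classical. For paths it
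appears in work of Bressoud~\cite{Bre}, and it is closely related to the rigged
configurations of Kerov, Kirillov and Reshetikhin~\cite{KKR}. For cyclic words it
is the ``$10$-elimination'' of Yoshihara, Yura and Tokihiro~\cite{YYT}.
\end{remark}

\begin{remark}
Once non-negativity is known, one can of course hand out the exponents of
$\Cat(a,b)$ to the paths arbitrarily. The question therefore asks for an explicit
and uniform rule. Ours is recursive, and it breaks ties lexicographically. We do
not have a closed expression for it as a sum over the corners of the path.
Proposition~\ref{prop:maj} shows that it is the ordinary major index of a
rotation of the path, up to corrections that are caused only by symmetries.
\end{remark}

\section{Some special cases}\label{sec:3}

We first treat words, for which the major index does the job, and then pass to
necklaces. For $x=(x_0,\dots,x_{n-1})\in\NN^n$ let $|x|=\sum_p x_p$ and
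$\|x\|=\sum_p p\,x_p$, and put
\[
H(n,j)=\sum_{x\in\NN^n,\ |x|=j}q^{\|x\|}.
\]
This is the generating function of partitions with $j$ parts, zeros allowed, all
smaller than~$n$. Hence $H(n,j)=\qb{n+j-1}{j}$ for $n\ge1$, while $H(0,j)$ is $1$
for $j=0$ and zero otherwise. For $s\ge1$ and $i\ge0$ we note that
\begin{equation}\label{eq:CatH}
\Cat(i,s)=\frac{H(s,i)}{[s]}.
\end{equation}

A word $V=v_1\cdots v_n$ with $n\ge1$ has $n$ \emph{gaps}: gap $p$, for
$0\le p<n$, is the place immediately before $v_{p+1}$. We regard gap $0$ as lying
between $v_n$ and $v_1$. A \emph{peak gap} is a gap between the two letters of a
peak. For $x\in\NN^n$, let $V\leftarrow x$ be the word obtained by inserting into
each gap $p$ the factor $(NE)^{x_p+1}$ if it is a peak gap, and the factor
$(NE)^{x_p}$ otherwise. Insertions into gap $0$ go to the front.

Every peak of $V$ is destroyed in this way, and no peak is formed at either end
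of an inserted factor. The peaks of $V\leftarrow x$ are therefore exactly the
inserted pairs $NE$, and
\begin{equation}\label{eq:pk}
\pk(V\leftarrow x)=\pk(V)+|x|.
\end{equation}

\subsection{The case of words ending in $E$}

Let $W$ be a word of type $(a,b)$ that ends in $E$ and has $k\ge1$ peaks. Let
$U_i$ be the number of letters $N$ up to and including the $i$-th peak, and let
$R_i$ be the number of letters $E$ before it. Such words correspond bijectively
to pairs of sequences
\begin{equation}\label{eq:UR}
1\le U_1<\dots<U_k=a,\qquad 0\le R_1<\dots<R_k\le b-1 .
\end{equation}
The letter $N$ of the $i$-th peak is in position $U_i+R_i$. The run of letters
$N$ that leads to this peak is preceded by $U_{i-1}+R_i$ letters, where $U_0=0$.
Writing $\pi(W)$ for the sum of the positions of the letters $N$ in peaks, we get
\begin{equation}\label{eq:pi}
\maj(W)=\sum_{i=1}^k(U_{i-1}+R_i)=\pi(W)-a .
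\end{equation}
The equation $\maj(W)=\pi(W)-a$ also holds for $k=0$, that is, for $W=E^b$.

\begin{lemma}\label{lem:words}
Let $b\ge1$. The generating function with respect to $\maj$ of the words of type
$(a,b)$ that end in $E$ and have $k$ peaks is $[b]\Nar(a,b,k)$. If
$1\le k\le b$, then those ending in $EE$ contribute $[b-k]\Nar(a,b,k)$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. For $k\ge1$, summing \eqref{eq:pi} over \eqref{eq:UR}
gives
\[
q^{\binom k2}\qb{a-1}{k-1}\cdot q^{\binom k2}\qb bk=[b]\Nar(a,b,k).
\]
The word ends in $EE$ if and only if $R_k\le b-2$. This condition replaces
$\qb bk$ by $\qb{b-1}k=\frac{[b-k]}{[k]}\qb{b-1}{k-1}$.
\end{proof}

By MacMahon's theorem~\cite{MacM}, the generating function with respect to $\maj$
of all words of type $(a,b-1)$ is $\qb{a+b-1}{a}$. Appending a letter $E$ does not
change $\maj$, so Lemma~\ref{lem:words} implies
\begin{equation}\label{eq:sum}
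\sum_{k\ge0}\Nar(a,b,k)=\Cat(a,b).
\end{equation}
For $b=0$ this equation holds by definition.

The next lemma says that, when peaks are inserted, the underlying word matters
only through its major index.

\begin{lemma}\label{lem:maj}
Let $V$ be a word of length $n$ ending in $E$, let $x\in\NN^n$, and let
$k=\pk(V\leftarrow x)$. Then
\[
\maj(V\leftarrow x)=\maj(V)+k(k-1)+\|x\| .
\]
\end{lemma}

\begin{proof}
Suppose that the peaks of $W=V\leftarrow x$ were inserted into the gaps
$p_1\le\dots\le p_k$. The letter $N$ of the $i$-th peak is in position
$p_i+2i-1$, so $\pi(W)=\sum_ip_i+k^2$. The numbers of the peak gaps of $V$ add up
to $\pi(V)$, so $\sum_ip_i=\pi(V)+\|x\|$. Since $W$ has $k$ more letters $N$ than
$V$, the claim follows from \eqref{eq:pi}.
\end{proof}

\begin{lemma}\label{lem:rec}
Let $1\le k\le\min(a,b)$ and $n=a+b-2k>0$. Then
\[
\Nar(a,b,k)=q^{k(k-1)}\sum_{l=0}^{k}\Nar(a-k,b-k,l)\,H(n,k-l).
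\]
\end{lemma}

\begin{proof}
Both sides are symmetric in $a$ and $b$, so we may assume $b>k$. Consider a word
$W$ of type $(a,b)$ with $k$ peaks that ends in $EE$. Deleting its peaks leaves a
word $V$ of type $(a-k,b-k)$ that ends in $E$. Each peak gap of $V$ contains at
least one deleted peak, as otherwise it would itself be a peak of $W$. Hence
$W=V\leftarrow x$ for a unique $x$, and $|x|=k-\pk(V)$. Conversely, every such
pair $(V,x)$ gives a word $W$ of this kind. By Lemmas~\ref{lem:words}
and~\ref{lem:maj} we obtain the asserted identity multiplied by $[b-k]$.
\end{proof}

\subsection{A basic operation: removal of all peaks of a necklace}

Let $\partial P$ be the result of deleting all peaks of the necklace $P$
simultaneously. It is a necklace unless $P=(NE)^k$, in which case it is empty.

If $s\ge1$ divides $n\ge0$, we let the cyclic group $C_s$ of order $s$ act on
$\NN^n$, the generator shifting the entries cyclically by $n/s$ places. We write
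$\stab_s(x)$ for the order of the stabilizer of $x$. For the empty sequence it
equals $s$.

\begin{lemma}\label{lem:orbits}
Let $V$ be a word of length $n\ge1$, with necklace $P'$, and let $s=g(P')$.
Sending $x$ to the necklace $P$ of $V\leftarrow x$ gives a bijection between the
orbits of $C_s$ on $\NN^n$ and the necklaces $P$ with $\partial P=P'$. We have
$g(P)=\stab_s(x)$.

Similarly, let $c$ be a letter that does not occur in $V$, over any alphabet.
Inserting $c^{x_p}$ into gap $p$, for all $p$, gives a bijection between these
orbits and the necklaces $P$ that become $P'$ when all letters $c$ are deleted.
Again $g(P)=\stab_s(x)$.
\end{lemma}

\begin{proof}
The peaks of $V\leftarrow x$ are the inserted ones, so $\partial P=P'$. As in the
proof of Lemma~\ref{lem:rec}, every necklace $P$ with $\partial P=P'$ arises from
some $x$.

A rotation that carries $V\leftarrow x$ to $V\leftarrow\tilde x$ maps peaks to
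peaks, and thus maps the letters of $V$ to the letters of $V$. It therefore
induces a rotation that fixes $V$, that is, an element of $C_s$, and this element
carries $x$ to $\tilde x$. Conversely, each element of $C_s$ that carries $x$ to
$\tilde x$ is induced by exactly one such rotation, determined by the image of
the first letter of $V$. This gives the bijection, and the case $\tilde x=x$ gives
$g(P)=\stab_s(x)$. The argument for a new letter $c$ is the same.
\end{proof}

In particular, $g(P)$ divides $g(\partial P)$. In order to number the gaps of a
necklace we have to choose a word in it.

\begin{construction}[\sc Standard word]\label{con:std}
If $P$ is one of $N^n$, $E^n$ and $(NE)^k$, then $\std(P)$ is the word just
written. Otherwise $\std(P)$ is the lexicographically first word in $P$ of the
form $\std(\partial P)\leftarrow x$, where $N$ comes before $E$. We call the
corresponding $x$ the \emph{peak vector} of $P$.
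\end{construction}

The necklaces without peaks are precisely $N^n$ and $E^n$. The operation
$\partial$ preserves $b-a$, and insertion preserves the last letter. Hence
$\std(P)$ ends in $E$ whenever $P$ has type $(a,b)$ with $a\le b$.

\subsection{The cases of no symmetry and of full symmetry}

We want to pass from $\partial P$ to $P$ as in Lemma~\ref{lem:maj}. If
$g(\partial P)=1$, then Lemma~\ref{lem:orbits} says that $P$ corresponds to a
single vector $x$, and we can copy that lemma:
\begin{equation}\label{eq:nosym}
\cmaj(P)=\cmaj(\partial P)+k(k-1)+\|x\|,\qquad k=\pk(P).
\end{equation}

At the other extreme, suppose that $\partial P=E^s$. Then $x\in\NN^s$ is
determined only up to arbitrary rotation, and $\|x\|$ is not constant on orbits.
For $y\in\NN^s$, let
\[
\omega(y)=\text{the necklace of }N^{y_0}E\,N^{y_1}E\cdots N^{y_{s-1}}E .
\]
By the second part of Lemma~\ref{lem:orbits}, the map $\omega$ is a bijection
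from the $C_s$-orbits of vectors with $|y|=i$ to the necklaces of type $(i,s)$,
and
\begin{equation}\label{eq:omega}
g(\omega(y))=\stab_s(y).
\end{equation}
So the orbit of $x$ is itself a necklace, shorter than $P$, and we can set
\begin{equation}\label{eq:fullsym}
\cmaj(P)=k(k-1)+\cmaj(\omega(x)).
\end{equation}
Here $k=a$, and the type changes from $(a,b)$ to $(a,b-a)$. This is one step of
the subtractive Euclidean algorithm.

\section{The general case}\label{sec:4}

We now combine \eqref{eq:nosym} and \eqref{eq:fullsym}. The generating function
shows the way. In a partition counted by $H(n,j)$, remove the rows that are
shorter than $s$, and delete $s$ cells from each of the rows above them. For
$1\le s\le n$ this gives
\begin{equation}\label{eq:split}
H(n,j)=\sum_{i=0}^{j}H(s,i)\;q^{s(j-i)}\,H(n-s,j-i).
\end{equation}
By \eqref{eq:CatH}, the factor that comes from the removed rows is
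$[s]\Cat(i,s)$, so it can absorb a denominator $[s]$.

To make this compatible with $C_s$, cut $x\in\NN^n$ into $s$ blocks of length
$n/s$. If $v$ is the entry in position $p$ of block $\rho$, both counted from
$0$, then record $v$ parts of size $sp+\rho$. In the resulting partition, the
group $C_s$ preserves the quotients modulo $s$ and rotates the remainders. The
rows shorter than $s$ consist of nothing but their remainders, and they
correspond to the first entries of the blocks. We remove them as follows.

\begin{construction}[\sc Removal of remainders]\label{con:rem}
Let $s\ge1$ divide $n\ge0$, and let $x\in\NN^n$. If $n=0$, put $\rem_s(x)=0$.
Otherwise proceed as follows.
\begin{enumerate}
\item Cut $x$ into $s$ blocks of length $n/s$. Rotate the blocks so that the
sequence $y\in\NN^s$ of their first entries is lexicographically as large as
possible.
\item Let $t=\stab_s(y)$. Delete the first entry of each block, and call the
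remaining sequence $x^-\in\NN^{n-s}$.
\item Put
\[
\rem_s(x)=\cmaj(\omega(y))+s\,|x^-|+\rem_t(x^-).
\]
\end{enumerate}
\end{construction}

\begin{construction}[\sc Cyclic major index]\label{con:cmaj}
Let $P$ be a necklace in $N$ and $E$ with $k$ peaks. If $k=0$ or $P=(NE)^k$, put
$\cmaj(P)=k(k-1)$. Otherwise let $x$ be the peak vector of $P$, let
$s=g(\partial P)$, and put
\[
\cmaj(P)=\cmaj(\partial P)+k(k-1)+\rem_s(x).
\]
\end{construction}

The two constructions refer to each other, and step~(1) involves a choice. We
first check that they make sense.

\begin{lemma}\label{lem:welldef}
In Construction~\ref{con:rem}, the assignment $x\mapsto(y,x^-)$ gives a bijection
between the $C_s$-orbits on $\NN^n$ and the pairs that consist of a $C_s$-orbit
on $\NN^s$, with largest element $y$, and a $C_t$-orbit on $\NN^{n-s}$, where
$t=\stab_s(y)$. We have
\begin{equation}\label{eq:stab}
\stab_s(x)=\stab_t(x^-).
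\end{equation}
The functions $\cmaj$ and $\rem_s$ are well defined, and $\rem_s$ is constant on
$C_s$-orbits.
\end{lemma}

\begin{proof}
The orbit of $x$ determines $y$. The elements of the orbit whose blocks have
first entries $y$ form a single orbit of the stabilizer of $y$. This stabilizer is
generated by the shift by $s/t$ blocks, which acts on $x^-$ as the shift by
$(n-s)/t$ places, that is, as the generator of $C_t$. Since $y$ and $x^-$ together
determine the rotated sequence $x$, we obtain the bijection and \eqref{eq:stab}.

Suppose that $\cmaj$ is defined for all necklaces of length at most $m$. The
necklace $\omega(y)$ has length $|y|+s\le|x|+s$, and $|x^-|+t\le|x|+s$. By
induction on $n$, therefore, $\rem_s(x)$ is defined and depends only on the orbit
of $x$ whenever $|x|+s\le m$. Now let $P$ have length $m+1$, with $k\ge1$ peaks
and $\partial P$ non-empty. Its peak vector satisfies $|x|\le k$ by
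\eqref{eq:pk}, and $s$ is at most the length of $\partial P$. Thus
\begin{equation}\label{eq:bound}
|x|+s\le k+(m+1-2k)\le m ,
\end{equation}
and $\cmaj(P)$ is defined.
\end{proof}

\begin{example}
Consider the following necklace of type $(9,11)$, with its $7$ peaks in
parentheses:
\[
P=(NE)\,N\,(NE)\,E\,(NE)(NE)\,E\,(NE)\,N\,(NE)(NE)\,E\,E .
\]
We have $\partial P=NEENEE$ and $s=2$. The necklace $\partial P$ has two peaks,
and removing them leaves $EE$, with peak vector $(1,1)$. Hence
$\cmaj(\partial P)=2+\cmaj(NENE)=4$.

The orbit that corresponds to $P$ contains $x=(1,0,2\mid1,1,0)$, whose partition
is $(4,4,3,1,0)$. The first removal gives $y=(1,1)$, $t=2$ and
$x^-=(0,2\mid1,0)$, with partition $(2,2,1)$. It contributes
$\cmaj(NENE)+2\cdot3=8$. In the second removal we have to swap the two blocks. We
find $y=(1,0)$, $t=1$ and the remaining sequence $(0,2)$, and the contribution is
$\cmaj(NEE)+2\cdot2=4$. The symmetry is now broken, and $\rem_1(0,2)=2$.
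Altogether $\rem_2(x)=14$ and $\cmaj(P)=4+42+14=60$.
\end{example}

We turn to generating functions. The correct weight of a necklace turns out to be
$q^{\cmaj(P)}/[g(P)]$.

\begin{lemma}\label{lem:rem}
Let $m\ge1$, and assume that
\begin{equation}\label{eq:hyp}
\sum_{P\text{ of type }(a,b)}\frac{q^{\cmaj(P)}}{[g(P)]}=\Cat(a,b)
\qquad\text{whenever }1\le a+b\le m .
\end{equation}
Let $s\ge1$ divide $n\ge0$, and let $j\ge0$ with $j+s\le m$. Then
\[
\sum_{x}\frac{q^{\rem_s(x)}}{[\stab_s(x)]}=\frac{H(n,j)}{[s]},
\]
where $x$ runs through representatives of the $C_s$-orbits on $\NN^n$ with
$|x|=j$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $s$ and $j$ at once. For $n=0$, both sides are
$1/[s]$ if $j=0$ and zero otherwise.

Let $n>0$. We use the bijection of Lemma~\ref{lem:welldef} and first fix $y$, with
$|y|=i$ and $t=\stab_s(y)$. By \eqref{eq:stab} and the induction hypothesis,
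applied to $n-s$, $t$ and $j-i$, the sum over the orbits of $x^-$ equals
\[
\frac{q^{\cmaj(\omega(y))}}{[t]}\;q^{s(j-i)}\,H(n-s,j-i).
\]
Now we sum over the orbits of $y$ with $|y|=i$. The necklace $\omega(y)$ runs
through all necklaces of type $(i,s)$, and $t=g(\omega(y))$ by \eqref{eq:omega}.
Since $i+s\le m$, the first factor adds up to $\Cat(i,s)=H(s,i)/[s]$. Summation
over $i$, by means of \eqref{eq:split}, completes the proof.
\end{proof}

\begin{theorem}\label{gen}
Let $a,b,k\ge0$ with $a+b\ge1$. Then
\[
\sum_{P}\frac{q^{\cmaj(P)}}{[g(P)]}=\Nar(a,b,k),
\]
where the sum is over all necklaces of type $(a,b)$ with $k$ peaks. Consequently,
\eqref{eq:hyp} and the conclusion of Lemma~\ref{lem:rem} hold for all $m$.
\end{theorem}

\begin{proof}
We use induction on $a+b$. If $k=0$, there is a necklace only if $ab=0$, and its
weight is $1/[a+b]$. If $k>\min(a,b)$, both sides vanish. If $a=b=k$, the only
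necklace is $(NE)^k$, with weight $q^{k(k-1)}/[k]=\Nar(k,k,k)$. These cases
include $a+b=1$.

In the remaining case we have $1\le k\le\min(a,b)$ and $n=a+b-2k>0$. By the
induction hypothesis and \eqref{eq:sum}, the assumption \eqref{eq:hyp} holds with
$m=a+b-1$. Fix a necklace $P'$ of type $(a-k,b-k)$ with $l\le k$ peaks. By
Lemma~\ref{lem:orbits} and \eqref{eq:pk}, the necklaces $P$ with $k$ peaks and
$\partial P=P'$ correspond to the $C_{g(P')}$-orbits of vectors $x\in\NN^n$ with
$|x|=k-l$, and $g(P)$ is the order of the stabilizer of $x$.
Lemma~\ref{lem:rem} applies because of \eqref{eq:bound}. It shows that these
necklaces have total weight
\[
q^{k(k-1)}\,\frac{q^{\cmaj(P')}}{[g(P')]}\,H(n,k-l).
\]
By the induction hypothesis, the sum of this expression over all $P'$ is
\[
q^{k(k-1)}\sum_{l=0}^k\Nar(a-k,b-k,l)\,H(n,k-l),
\]
which is $\Nar(a,b,k)$ by Lemma~\ref{lem:rec}. The last assertion follows from
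\eqref{eq:sum}.
\end{proof}

There is only one necklace of type $(i,1)$, and only one of type $(1,i)$. Since
$\Cat(i,1)=\Cat(1,i)=1$, we get $\cmaj(N^iE)=\cmaj(NE^i)=0$. For $s=1$,
Construction~\ref{con:rem} therefore reads $\rem_1(x)=|x^-|+\rem_1(x^-)$ with
$x^-=(x_1,\dots,x_{n-1})$, so that
\begin{equation}\label{eq:rem1}
\rem_1(x)=\|x\| .
\end{equation}
For $s=n$ it gives $\rem_n(x)=\cmaj(\omega(x))$. Thus we recover both
\eqref{eq:nosym} and \eqref{eq:fullsym}.

\begin{proposition}\label{prop:maj}
Let $P$ be a necklace of type $(a,b)$ with $1\le a<b$, and let $h$ be minimal with
$\partial^hP=E^{b-a}$. If $g(\partial P)=1$, then
\[
\cmaj(P)-\maj(\std(P))=\cmaj(\partial P)-\maj(\std(\partial P)).
\]
In particular, $\cmaj(P)=\maj(\std(P))$ if $b=a+1$, or if $\partial^{h-1}P$ has
only one peak.
\end{proposition}

\begin{proof}
Since $\std(\partial P)$ ends in $E$, the displayed equation follows from
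Lemma~\ref{lem:maj} and \eqref{eq:rem1}. If $b=a+1$, then all the necklaces
$\partial^iP$ have symmetry order $1$, and we can iterate it down to the necklace
$E$, where both statistics vanish. If $\partial^{h-1}P$ has only one peak, then
its standard word is $NE^{b-a+1}$, for which both statistics vanish as well. This
necklace has symmetry order $1$, and by Lemma~\ref{lem:orbits} so do all
$\partial^iP$ with $i<h$. Again we can iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Theorem~\ref{gen}, \eqref{eq:sum} and the cycle lemma,
because all symmetry orders are $1$.

For part (2), by Proposition~\ref{prop:maj} we only need to see that the standard
word of a necklace of type $(a,a+1)$ is its Dyck path. This is true for the
necklace $E$. If $D$ is an ordinary Dyck path, then every word $DE\leftarrow x$ is
again an ordinary Dyck path followed by $E$. The claim follows by induction.

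For part (3), the necklaces $P,\partial P,\partial^2P,\dots$, their standard
words and peak vectors, and all the sequences $y$ and $x^-$ that occur for them,
can be found in polynomial time. What remains is to evaluate $\cmaj$ on a list of
necklaces $\omega(y)$, all shorter than $P$. By \eqref{eq:pk}, the entries of all
the peak vectors add up to at most $\pk(P)\le a$. So the listed necklaces contain
at most $a$ letters $N$ in total, and those without a letter $N$ have value $0$.
Hence the recursion has depth at most $a+b$, with at most $a$ non-trivial calls
at each depth.
\end{proof}

\section{Proof of Theorem~\ref{multi}}\label{sec:5}

Construction~\ref{con:rem} applies just as well to the insertion of a new letter.

\begin{construction}[\sc Arbitrary alphabets]\label{con:multi}
Let $P$ be a necklace over a totally ordered alphabet. If only one letter occurs
in $P$, put $\cmaj(P)=0$. Otherwise let $c$ be the largest letter of $P$, let $P'$
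be the necklace obtained by deleting all copies of $c$, and let $V$ be the
lexicographically first word in $P'$. Choose $x$ such that $P$ arises by inserting
$c^{x_p}$ into gap $p$ of $V$, for all $p$. Put
\[
\cmaj(P)=\cmaj(P')+\rem_{g(P')}(x).
\]
\end{construction}

By Lemmas~\ref{lem:orbits} and~\ref{lem:welldef}, the result does not depend on
the choice of $x$. If there are two letters, and we call the smaller one $E$ and
the larger one $N$, then $P=\omega(x)$. So Construction~\ref{con:multi} agrees
with Construction~\ref{con:cmaj} in this case.

\begin{proof}[Proof of Theorem~\ref{multi}]
Since $1+q^g+\dots+q^{n-g}=[n]/[g]$, we have to show that
\begin{equation}\label{eq:multi}
\sum_P\frac{q^{\cmaj(P)}}{[g(P)]}=\frac{[n-1]!}{[\alpha_1]!\cdots[\alpha_r]!}.
\end{equation}
For $r=1$ both sides equal $1/[n]$. Let $r>1$, let $\alpha_r$ be the multiplicity
of the largest letter, and put $n'=n-\alpha_r$. By Lemmas~\ref{lem:orbits}
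and~\ref{lem:rem}, the necklaces $P$ with a given $P'$ contribute
$H(n',\alpha_r)\,q^{\cmaj(P')}/[g(P')]$. By induction on $r$, the left-hand side of
\eqref{eq:multi} is therefore
\[
\frac{[n-1]!}{[\alpha_r]!\,[n'-1]!}\cdot
\frac{[n'-1]!}{[\alpha_1]!\cdots[\alpha_{r-1}]!},
\]
as required.

It remains to prove the divisibility. We follow the induction in the proof of
Lemma~\ref{lem:welldef}, and show at the same time that $g(P)$ divides $\cmaj(P)$
and that $\stab_s(x)$ divides $\rem_s(x)$. In Construction~\ref{con:rem}, the
number $\stab_s(x)=\stab_t(x^-)$ divides $\rem_t(x^-)$. It also divides
$t=g(\omega(y))$, which in turn divides both $s$ and $\cmaj(\omega(y))$. Hence it
divides $\rem_s(x)$. In Construction~\ref{con:cmaj}, the symmetries of $P$ permute
its peaks freely, so $g(P)$ divides $k$. This settles the initial cases. In the
remaining case, $g(P)=\stab_s(x)$ also divides $\rem_s(x)$ and $s=g(\partial P)$,
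and the latter divides $\cmaj(\partial P)$. The same argument, with $P'$ in place
of $\partial P$, applies to Construction~\ref{con:multi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For part (1), multiply \eqref{eq:multi} by $[e]$ and use that $g(P)$ divides $e$.

For part (2), we need two facts on the Hall--Littlewood polynomials
$\mathsf P_\mu$. The first is that
$s_\lambda=\sum_\mu K_{\lambda\mu}(q)\,\mathsf P_\mu(\,\cdot\,;q)$, where, by the
theorem of Lascoux and Sch\"utzenberger, $K_{\lambda\mu}(q)=\sum_Tq^{\charge(T)}$,
summed over the semistandard tableaux of shape $\lambda$ and weight $\mu$
\cite[Ch.~III, Sec.~6]{Mac}. The second is the evaluation
\cite[Ch.~III, Sec.~2, Ex.~1]{Mac}
\[
\mathsf P_\mu(1,q,\dots,q^{b-1};q)=q^{n(\mu)}\frac{[b]!}{\prod_{i\ge0}[m_i]!}.
\]
Here $\mu$ has at most $b$ parts and is padded with zeros to length $b$, and $m_i$
is the multiplicity of $i$. For longer $\mu$ the left-hand side is zero.

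The map $P\mapsto y(P)$ is a bijection from $\Dyck_{a,b}$ to the necklaces of
length $b$ over $\NN$ whose letters add up to $a$, since it is the inverse of
$\omega$. All these necklaces have symmetry order $1$. Therefore
\eqref{eq:multi} gives
\[
\frac{\mathsf P_\mu(1,q,\dots,q^{b-1};q)}{[b]}
=q^{n(\mu)}\sum_{P\in\Dyck_{a,b},\ \mu(P)=\mu}q^{\cmaj(y(P))}.
\]
Multiplying by $K_{\lambda\mu}(q)$ and summing over $\mu$ yields the assertion.
\end{proof}

\end{document}
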